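\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mone}{\mathscr{M}_1}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A Short Proof of the Law of Large Numbers for Mean-Field Systems with Markovian Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
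\maketitle

\begin{abstract}
Nguyen, Yin, and Hoang proved a law of large numbers for weakly interacting diffusions modulated by a common Markov chain. The limit is the conditional law, given the past of the chain, of the solution to a McKean--Vlasov equation with switching. We give a short proof of this theorem. The empirical measure and its limit are fixed points of two contractions of one metric space, and comparing them reduces the theorem to Chebyshev's inequality for conditionally independent paths. The initial positions need not be independent or exchangeable. The proof uses no moment bounds, tightness, or martingale problem, and it gives mean square convergence uniformly on bounded time intervals. Combined with averaging for a single diffusion, it also gives the two-time-scale version of the theorem.

\medskip
\noindent{\bf Key Words.} Mean-field interaction, switching diffusion, law of large numbers, conditional McKean--Vlasov equation, contraction.

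\medskip
\noindent{\bf Mathematics Subject Classification.} 60K35, 60H10, 60F17, 60J27.

\medskip
\noindent{\bf Running title.} A Short Proof of the LLN with Markovian Switching
\end{abstract}

\section{Introduction}\label{sec:int}

This paper concerns large systems of diffusions that interact through their empirical measure and share a randomly switching environment. Nguyen, Yin, and Hoang \cite{NYH} found the limit of such a system as the number of particles grows. Our purpose is to prove their theorem by an elementary argument.

The model joins two subjects. In mean-field theory, a large population is replaced by one representative particle whose coefficients depend on its own law \cite{McKean,Sznitman}. In the theory of switching diffusions, abrupt changes of the environment are described by a Markov chain in the coefficients \cite{YinZhu}. When all particles see the same chain, its randomness does not average out, and the law of the representative particle has to be conditioned on the past of the chain. The same effect occurs for a common Gaussian noise \cite{KurtzXiong,CarmonaDelarue}.

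The proof in \cite{NYH} uses compactness. It derives moment bounds, proves tightness, and shows that every limit point solves a measure-valued equation. That equation is solved by applying a theorem of Oelschl\"ager \cite{Oelschlager} between the jumps of the chain, and the solution is then shown to depend continuously on the switching path and to be a conditional law.

Later papers on conditional propagation of chaos with switching include Shao and Wei \cite{ShaoWei}, Shao, Tian, and Wang \cite{STW}, and Hern\'andez-Hern\'andez and Ricalde-Guerrero \cite{HR}. They cover features that we do not, such as state-dependent switching, jumps, coefficients that are Lipschitz only for the Wasserstein distance $W_2$, and rates of convergence. The standard coupling proof in this area \cite[Chapter 2]{CarmonaDelarue} compares the particles with conditionally i.i.d.\ copies of the limit process. It needs moment bounds and the $W_2$ convergence of the empirical measure of the copies, and it starts from i.i.d.\ initial values. It does not give the theorem of \cite{NYH} as it stands, because there the initial positions may be arbitrarily dependent and their empirical measures need not converge in $W_2$. For additive noise, general initial positions were treated by Coghi, Deuschel, Friz, and Maurelli \cite{CDFM}, using a pathwise method that goes back to Tanaka \cite{Tanaka}. They were also treated, without moment conditions, by Bechtold and Coppini \cite{BC}, using a mild formulation and rough paths. In our setting the diffusion coefficient depends on the position, the measure, and the regime.

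Our argument runs as follows. Replace the empirical measure in the coefficients by a given flow of measures $\nu$. Let $\Phi_N\nu$ be the empirical measure of the resulting particles, and let $\Phi\nu$ be the conditional law of one such particle started from the limiting initial law. A single Gronwall estimate shows that both maps halve distances in a suitable metric $\rho$. The fixed point of $\Phi_N$ is the empirical measure $\mu_N$, the fixed point of $\Phi$ is the limit $\mu_\al$, and so
$$
\rho(\mu_N,\mu_\al)\le 2\rho(\Phi_N\mu_\al,\mu_\al).
$$
The particles on the right are independent once the chain and the initial positions are given, and Chebyshev's inequality finishes the proof. Three choices remove the remaining steps of the usual coupling proof. The comparison particles start at the actual initial positions, so no i.i.d.\ initial values have to be matched to them. Measures are compared in a bounded metric, so no moment bounds are needed. Chebyshev's inequality is applied to functions of whole paths, so uniformity in time needs no separate argument.

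The ingredients are classical, and our contribution is their arrangement. The map $\Phi$ and the synchronous coupling are those of Sznitman \cite{Sznitman}; conditional versions appear in \cite{CarmonaDelarue,STW}. Moving the actual initial points in the limiting field is the method of Dobrushin \cite{Dobrushin} and Neunzert \cite{Neunzert} for systems without noise. Deducing a mean-field limit from the stability of a fixed point is the idea of \cite{Tanaka,CDFM}. Lemma \ref{lem:lln} is a weak form, for triangular arrays, of a theorem of Wellner \cite{Wellner}.

Section \ref{sec:for} states the theorem, Section \ref{sec:pre} contains three lemmas on particles without interaction, and Section \ref{sec:lln} proves the theorem. Section \ref{sec:two}, which is not needed for that proof, derives the two-time-scale result of \cite{NYH}. Two routine verifications are given in the appendix.

\section{Formulation}\label{sec:for}

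Fix $T>0$. Let $\al(\cdot)$ be a c\`adl\`ag Markov chain with a finite state space $\bS$, and put $\al(0_-)=\al(0)$. The particle system in $\rr^d$ is
\begin{equation}\label{eq:system}
\begin{aligned}
dx_i(t)&=b\big(x_i(t),\mu_N(t),\al(t_-)\big)dt+\sigma\big(x_i(t),\mu_N(t),\al(t_-)\big)dw_i(t),\quad 1\le i\le N,\\
\mu_N(t)&=\frac1N\sum_{j=1}^N\delta_{x_j(t)}.
\end{aligned}
\end{equation}
Here $w_1,\dots,w_N$ are independent standard $d$-dimensional Brownian motions, jointly independent of $(\al,x_1(0),\dots,x_N(0))$. The initial positions may depend on $N$. Everything is defined on a complete probability space $(\Omega,\cF,\PP)$.

\para{Notation.}
For a complete separable metric space $E$, let $\cP(E)$ be the set of its Borel probability measures, write $\langle m,f\rangle=\int f\,dm$, and put
$$
\|m-m'\|_{BL}=\sup\big\{|\langle m-m',f\rangle|:\ \sup|f|\le1,\ \mathrm{Lip}(f)\le1\big\}.
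$$
This metric is bounded by $2$, is complete, and induces the weak topology; see \cite{Dudley} and \cite[Section 8.3]{Bogachev}. Let $\Mone=\cP(\rr^d)$, and let $\cC=C([0,T],\rr^d)$ with the supremum norm. A \emph{flow} is a continuous map from $[0,T]$ to $\Mone$. For paths $X$ and flows $\nu,\nu'$, put
$$
|X|_t=\sup_{s\le t}|X(s)|,\qquad \|\nu-\nu'\|_t=\sup_{s\le t}\|\nu(s)-\nu'(s)\|_{BL}.
$$
The time marginals $m(t)$ of a measure $m\in\cP(\cC)$ form a flow. Since evaluation at time $t$ is $1$-Lipschitz on $\cC$,
\begin{equation}\label{eq:marginal}
\|m(\cdot)-m'(\cdot)\|_T\le\|m-m'\|_{BL},\qquad m,m'\in\cP(\cC).
\end{equation}
Matrices carry the Hilbert--Schmidt norm, $\Law$ denotes a law or a regular conditional law, and $\cF^\al_{t_-}=\sigma\{\al(s):0\le s<t\}$. All $\sigma$-fields are completed, and filtrations are augmented in the usual way.

\para{Assumption A.}
\begin{itemize}
\item[(A1)] The maps $b:\rr^d\times\Mone\times\bS\to\rr^d$ and $\sigma:\rr^d\times\Mone\times\bS\to\rr^{d\times d}$ satisfy, for some $L$ and all $x,x',\mu,\mu',k$,
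$$
|b(x,\mu,k)-b(x',\mu',k)|+|\sigma(x,\mu,k)-\sigma(x',\mu',k)|\le L\big(|x-x'|+\|\mu-\mu'\|_{BL}\big).
$$
\end{itemize}
Under (A1), the system \eqref{eq:system} is a Lipschitz equation in $(\rr^d)^N$ and has a unique strong solution. The limit equation is
\begin{equation}\label{eq:limit}
\begin{aligned}
dy(t)&=b\big(y(t),\mu_\al(t),\al(t_-)\big)dt+\sigma\big(y(t),\mu_\al(t),\al(t_-)\big)d\tilde w(t),\\
\mu_\al(t)&=\Law\big(y(t)\,\big|\,\cF^\al_{t_-}\big),\qquad \Law(y(0))=\mu_0,
\end{aligned}
\end{equation}
where $y(0)$, the Brownian motion $\tilde w$, and $\al$ are independent. It is understood that the conditional laws are taken in a version that is progressively measurable for the filtration of $\al$.

\begin{thm}\label{thm:main}
Assume {\rm(A1)}, and suppose that $\Law(\mu_N(0))\Rightarrow\delta_{\mu_0}$ for some $\mu_0\in\Mone$; that is, $\mu_N(0)\to\mu_0$ in probability. Then \eqref{eq:limit} has a pathwise unique solution, $\mu_\al$ has a continuous version, and
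\begin{equation}\label{eq:main}
\lim_{N\to\infty}\EE\sup_{t\le T}\|\mu_N(t)-\mu_\al(t)\|_{BL}^2=0.
\end{equation}
In particular, $(\mu_N(\cdot),\al(\cdot))$ converges weakly to $(\mu_\al(\cdot),\al(\cdot))$ in $D([0,T],\Mone\times\bS)$.
\end{thm}

This contains \cite[Theorem 2.1]{NYH}. That theorem asserts the weak convergence under two further hypotheses: a condition (A2), which says that $b$ grows linearly and $\sigma$ is bounded, and the bound $\sup_N\EE\langle\mu_N(0),|\cdot|^2\rangle<\infty$. We use neither.

\section{Preliminaries}\label{sec:pre}

Consider one particle in a prescribed field:
\begin{equation}\label{eq:frozen}
dX(t)=b\big(X(t),\nu(t),\al(t_-)\big)dt+\sigma\big(X(t),\nu(t),\al(t_-)\big)dw(t),\qquad X(0)=\xi.
\end{equation}
Here $w$ is a Brownian motion for a filtration $(\cF_t)$, the process $\al$ is adapted, $\nu$ is a progressively measurable $\Mone$-valued process, and $\xi$ is $\cF_0$-measurable. Because $\Mone$ is bounded, (A1) gives
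\begin{equation}\label{eq:growth}
|b(x,\mu,k)|+|\sigma(x,\mu,k)|\le C(1+|x|)
\end{equation}
with $C$ independent of $\mu$ and $k$. By It\^o's theorem for random Lipschitz coefficients \cite[Section 2.5]{Krylov}, equation \eqref{eq:frozen} has a unique solution $X[\nu,\xi,w]$, the limit of the Picard iterates. No integrability of $\xi$ is needed, since one can work on the $\cF_0$-events $\{|\xi|\le n\}$.

\begin{lem}\label{lem:stab}
There is a constant $K>0$, depending only on $L$ and $T$, such that $X=X[\nu,\xi,w]$ and $X'=X[\nu',\xi',w]$ satisfy
$$
\EE|X-X'|_t^2\le K\Big(\EE|\xi-\xi'|^2+\int_0^t\EE\|\nu(s)-\nu'(s)\|_{BL}^2\,ds\Big),\qquad t\le T.
$$
\end{lem}

\begin{proof}
We may assume $\EE|\xi-\xi'|^2<\infty$. Let $\tau_n=\inf\{t:|X(t)-X'(t)|\ge n\}$, so that $u(t)=\EE|X-X'|^2_{t\wedge\tau_n}$ is bounded. The Cauchy--Schwarz inequality for the drift, Doob's inequality for the stochastic integral, and (A1) give
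$$
u(t)\le3\EE|\xi-\xi'|^2+6(T+4)L^2\int_0^t\big(u(s)+\EE\|\nu(s)-\nu'(s)\|_{BL}^2\big)ds.
$$
Apply Gronwall's inequality and let $n\to\infty$.
\end{proof}

For a nonrandom flow $\nu$, path $\varsigma\in D([0,T],\bS)$, and point $x\in\rr^d$, let $P^{\nu,\varsigma}_x\in\cP(\cC)$ be the law of the solution to \eqref{eq:frozen} with $\al=\varsigma$ and $\xi=x$. By Lemma \ref{lem:stab},
\begin{equation}\label{eq:feller}
\|P^{\nu,\varsigma}_x-P^{\nu,\varsigma}_{x'}\|_{BL}\le\sqrt K\,|x-x'|.
\end{equation}
The next lemma is the familiar rule that data known at time zero may be treated as constants. It is an application of Fubini's theorem, written out in the appendix.

\begin{lem}\label{lem:cond}
Let $(w_1,\dots,w_N)$ be an $(\cF_t)$-Brownian motion in $(\rr^d)^N$, and let $\theta$ be an $\cF_0$-measurable random element of a Polish space. Suppose that the path $\al$, the random flow $\nu$, and the points $\xi_1,\dots,\xi_N$ are measurable functions of $\theta$. Then, given $\theta$, the paths $X[\nu,\xi_i,w_i]$ are independent with laws $P^{\nu,\al}_{\xi_i}$.
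\end{lem}

\begin{lem}\label{lem:lln}
For each $N$, let $Z^N_1,\dots,Z^N_N$ be independent random elements of $\cC$, with empirical measure $m_N=\frac1N\sum_i\delta_{Z^N_i}$. If $\frac1N\sum_i\Law(Z^N_i)\to m$ weakly, then $\EE\|m_N-m\|_{BL}^2\to0$.
\end{lem}

\begin{proof}
For bounded continuous $f$, the mean of $\langle m_N,f\rangle$ tends to $\langle m,f\rangle$ and its variance is at most $\sup|f|^2/N$. So $\langle m_N,f\rangle\to\langle m,f\rangle$ in probability. Every weak neighborhood of $m$ contains one defined by finitely many such $f$. Hence $\|m_N-m\|_{BL}\to0$ in probability, and this quantity is at most $2$.
\end{proof}

\section{Law of Large Numbers}\label{sec:lln}

\subsection{Two Contractions}

Enlarge the probability space to carry $y(0)$ and $\tilde w$, independent of everything else, and fix $N$. Let $\cF_t$ be generated by the \emph{entire} path of $\al$, the initial values $y(0),x_1(0),\dots,x_N(0)$, and the processes $\tilde w,w_1,\dots,w_N$ up to time $t$. By independence, these processes are Brownian motions for $(\cF_t)$. Let $\cA$ be the set of $(\cF_t)$-adapted random flows, identified when almost surely equal, with the metric
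$$
\rho(\nu,\nu')=\Big(\sup_{t\le T}e^{-4Kt}\,\EE\|\nu-\nu'\|_t^2\Big)^{1/2}.
$$
Since
\begin{equation}\label{eq:equiv}
e^{-4KT}\,\EE\|\nu-\nu'\|_T^2\le\rho(\nu,\nu')^2\le\EE\|\nu-\nu'\|_T^2
\end{equation}
and $\Mone$ is complete, $(\cA,\rho)$ is complete. For $\nu\in\cA$, put $X_i^\nu=X[\nu,x_i(0),w_i]$ and $Y^\nu=X[\nu,y(0),\tilde w]$, and define
$$
\Phi_N\nu(t)=\frac1N\sum_{i=1}^N\delta_{X_i^\nu(t)},\qquad \Phi\nu(t)=\Law\big(Y^\nu(t)\,\big|\,\al\big).
$$
We take for $\Phi\nu$ the flow of marginals of $\Law(Y^\nu|\al)\in\cP(\cC)$. It is $\cF_0$-measurable, so both maps send $\cA$ into itself. Equation \eqref{eq:system} says that $\Phi_N\mu_N=\mu_N$.

\begin{prop}\label{prop:contr}
Both $\Phi_N$ and $\Phi$ are Lipschitz on $(\cA,\rho)$ with constant $1/2$.
\end{prop}

\begin{proof}
Testing against $1$-Lipschitz functions and using Jensen's inequality, we get
$$
\|\Phi_N\nu-\Phi_N\nu'\|_t^2\le\frac1N\sum_{i=1}^N|X_i^\nu-X_i^{\nu'}|_t^2,\qquad
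\|\Phi\nu-\Phi\nu'\|_t^2\le\EE\big(|Y^\nu-Y^{\nu'}|_t^2\,\big|\,\al\big).
$$
By Lemma \ref{lem:stab}, the expectation of either right-hand side is at most
\[
K\int_0^te^{4Ks}\rho(\nu,\nu')^2\,ds\le\tfrac14e^{4Kt}\rho(\nu,\nu')^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:limit}
Equation \eqref{eq:limit} has a pathwise unique solution, namely $y=Y^{\mu_\al}$, where $\mu_\al$ is the fixed point of $\Phi$.
\end{prop}

\begin{proof}
Let $\nu$ be progressively measurable for the filtration of $\al$, and let $Y=X[\nu,y(0),\tilde w]$. The Picard iterates, and hence $Y$, are adapted to the filtration generated by $\al$, $y(0)$, and $\tilde w$. As $Y$ is continuous, $Y(t)$ is measurable for $\cF^\al_{t_-}\vee\sigma\{y(0),\tilde w\}$. The second $\sigma$-field is independent of $\al$, so
\begin{equation}\label{eq:past}
\Law\big(Y(t)\,\big|\,\al\big)=\Law\big(Y(t)\,\big|\,\cF^\al_{t_-}\big)\quad\text{a.s., for each }t.
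\end{equation}
Thus $\Phi$ preserves the nonempty closed set of those $\nu\in\cA$ for which each $\nu(t)$ is $\cF^\al_{t_-}$-measurable. Its unique fixed point $\mu_\al$ therefore lies in this set, and by \eqref{eq:past}, $Y^{\mu_\al}$ solves \eqref{eq:limit}.

Conversely, \eqref{eq:past} applies to any solution $y$ of \eqref{eq:limit}. So the conditional laws in its coefficients may be replaced by their continuous version $\nu(t)=\Law(y(t)|\al)$. Then $y=Y^\nu$ and $\Phi\nu=\nu$, whence $\nu=\mu_\al$.
\end{proof}

\subsection{Convergence of the Empirical Measure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $\nu\in\cA$, Proposition \ref{prop:contr} and $\Phi_N\mu_N=\mu_N$ give
$$
\rho(\mu_N,\nu)\le\rho(\Phi_N\mu_N,\Phi_N\nu)+\rho(\Phi_N\nu,\nu)\le\tfrac12\rho(\mu_N,\nu)+\rho(\Phi_N\nu,\nu).
$$
All these distances are finite, so by \eqref{eq:equiv},
\begin{equation}\label{eq:key}
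\EE\|\mu_N-\nu\|_T^2\le4e^{4KT}\,\EE\|\Phi_N\nu-\nu\|_T^2.
\end{equation}
Take $\nu=\mu_\al$, which is a function of $\al$ and does not depend on $N$. Then $\Phi_N\nu$ and $\nu$ are the flows of marginals of
$$
m_N=\frac1N\sum_{i=1}^N\delta_{X_i^{\nu}}\qquad\text{and}\qquad m=\Law(y\,|\,\al).
$$
By \eqref{eq:marginal}, it suffices to show that $\EE\|m_N-m\|_{BL}^2\to0$. It is enough to find, within every subsequence, a further one along which this holds. So we may assume that $\mu_N(0)\to\mu_0$ almost surely.

Write $P_x=P_x^{\nu,\al}$. By Lemma \ref{lem:cond}, the law of $y$ given $(\al,y(0))$ is $P_{y(0)}$, and therefore $m=\int P_x\,\mu_0(dx)$. By the same lemma, given $\theta_N=(\al,x_1(0),\dots,x_N(0))$, the paths $X_i^\nu$ are independent, and the average of their laws is
$$
\frac1N\sum_{i=1}^NP_{x_i(0)}=\int P_x\,\mu_N(0)(dx).
$$
Since $x\mapsto P_x$ is continuous by \eqref{eq:feller}, this average converges weakly to $m$, almost surely. Lemma \ref{lem:lln}, applied to the conditional laws, now gives
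$$
\EE\big(\|m_N-m\|_{BL}^2\,\big|\,\theta_N\big)\to0\quad\text{a.s.}
$$
Bounded convergence proves \eqref{eq:main}. The last assertion follows because the uniform distance dominates the Skorohod distance.
\end{proof}

\begin{rem}
The Markov property was not used. Theorem \ref{thm:main} and inequality \eqref{eq:key} hold for any c\`adl\`ag $\bS$-valued process $\al$ under the same independence assumptions, and $K$ does not depend on $\al$.
\end{rem}

\section{Two-Time-Scale Switching}\label{sec:two}

\subsection{Formulation}

Replace $\al$ in \eqref{eq:system} by a chain $\al^\e$ with generator $\e^{-1}\tilde Q+\hat Q$ and a fixed initial law, and call the empirical measure $\mu_N^\e$. As in \cite{NYH}, the initial positions do not depend on $\e$ and are independent of $\al^\e$. The generator $\tilde Q$ is block diagonal, with irreducible blocks on the classes $\bS_1,\dots,\bS_l$ of a partition of $\bS$. Let $\pi_j$ be the stationary law of the $j$th block, extended by zero to $\bS$. Put $\bar\bS=\{1,\dots,l\}$, and let $\bar\al^\e(t)=j$ when $\al^\e(t)\in\bS_j$.

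We use the two facts about the chain that are also used in \cite{NYH}; see \cite[Theorems 5.25 and 5.27]{YinZhang}. First, as $\e\to0$, $\bar\al^\e$ converges weakly in $D([0,T],\bar\bS)$ to a Markov chain $\bar\al$ with generator $\bar q_{jj'}=\sum_{k\in\bS_j}\sum_{k'\in\bS_{j'}}\pi_j(k)\hat q_{kk'}$. Second,
\begin{equation}\label{eq:occ}
\sup_{t\le T}\EE\Big(\int_0^t\big[\one\{\al^\e(s)=k\}-\pi_{\bar\al^\e(s)}(k)\big]ds\Big)^2=O(\e),\qquad k\in\bS.
\end{equation}
With $a=\sigma\sigma^{\top}$, define
$$
\bar b(x,\mu,j)=\sum_k\pi_j(k)b(x,\mu,k),\qquad\bar a(x,\mu,j)=\sum_k\pi_j(k)a(x,\mu,k).
$$
\begin{itemize}
\item[(A3)] We have $\bar a=\bar\sigma\bar\sigma^{\top}$ for a $d\times d$ matrix function $\bar\sigma$ that is Lipschitz in $(x,\mu)$, as in (A1).
\end{itemize}
Proposition \ref{prop:limit} then applies to $(\bar b,\bar\sigma,\bar\al)$. Denote the solution by $\bar y$ and its flow by $\bar\mu_{\bar\al}(t)=\Law(\bar y(t)|\cF^{\bar\al}_{t_-})$. The following result contains \cite[Theorem 5.1]{NYH}.

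\begin{thm}\label{thm:two}
Assume {\rm(A1)}, {\rm(A3)}, and $\mu_N(0)\to\mu_0$ in probability. Then $(\mu_N^\e,\bar\al^\e)$ converges weakly to $(\bar\mu_{\bar\al},\bar\al)$ in $D([0,T],\Mone\times\bar\bS)$ as $N\wedge(1/\e)\to\infty$.
\end{thm}

\subsection{Averaging and Weak Convergence}

The only new ingredient is classical averaging for one diffusion with nonrandom coefficients, which we prove in the appendix by the method of \cite{SV}. Let $\bar P_x^{\nu,\bar\varsigma}$ be defined like $P_x^{\nu,\varsigma}$, with $\bar b,\bar\sigma$ in place of $b,\sigma$.

\begin{lem}\label{lem:avg}
Let $\varsigma_n\in D([0,T],\bS)$ and $\bar\varsigma\in D([0,T],\bar\bS)$ satisfy
\begin{equation}\label{eq:avg}
\int_0^t\one\{\varsigma_n(s)=k\}\,ds\to\int_0^t\pi_{\bar\varsigma(s)}(k)\,ds\qquad\text{for all }t\le T,\ k\in\bS.
\end{equation}
Then $P_x^{\nu,\varsigma_n}\to\bar P_x^{\nu,\bar\varsigma}$ weakly, for every flow $\nu$ and every $x\in\rr^d$.
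\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take any sequence $N_n\to\infty$, $\e_n\to0$, and write $\al_n=\al^{\e_n}$ and $\bar\al_n=\bar\al^{\e_n}$. Let $A_n(t)=(\int_0^t\one\{\al_n(s)=k\}ds)_{k\in\bS}$. The integrals in \eqref{eq:occ} are $1$-Lipschitz in $t$, so they tend to zero uniformly in probability. Hence $(\bar\al_n,A_n)$ converges weakly to $(\bar\al,\int_0^\cdot\pi_{\bar\al(s)}ds)$. Since $\al_n$ can be recovered from $A_n$, Skorohod's representation theorem lets us assume that, almost surely, $\bar\al_n\to\bar\al$ and \eqref{eq:avg} holds for $\varsigma_n=\al_n$ and $\bar\varsigma=\bar\al$. We take the initial positions and the Brownian motions independent of these chains, so the laws in the theorem are unchanged. Passing to a subsequence, we may also assume that $\mu_{N_n}(0)\to\mu_0$ almost surely.

Include $\bar\al$ in $\cF_0$, and apply \eqref{eq:key} to the system driven by $\al_n$, with $\nu=\bar\mu_{\bar\al}$. By Lemma \ref{lem:cond}, $\nu$ is the flow of marginals of $\bar m=\int\bar P_x^{\nu,\bar\al}\mu_0(dx)$. Moreover, given $\al_n$, $\bar\al$, and the initial positions, the paths $X_i^\nu$ are independent with average law $\int P_x^{\nu,\al_n}\mu_{N_n}(0)(dx)$. By \eqref{eq:feller}, the $BL$ distance from this average to $\bar m$ is at most
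$$
(1+\sqrt K)\,\|\mu_{N_n}(0)-\mu_0\|_{BL}+\int\|P_x^{\nu,\al_n}-\bar P_x^{\nu,\bar\al}\|_{BL}\,\mu_0(dx).
$$
This tends to zero almost surely by Lemma \ref{lem:avg} and bounded convergence. As before, Lemma \ref{lem:lln}, \eqref{eq:marginal}, and \eqref{eq:key} give $\EE\|\mu_{N_n}^{\e_n}-\bar\mu_{\bar\al}\|_T^2\to0$. Since $\bar\mu_{\bar\al}$ is continuous and $\bar\al_n\to\bar\al$, the pairs converge in probability in $D([0,T],\Mone\times\bar\bS)$. Thus every sequence has a subsequence with the asserted weak limit.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:cond}}

The solution $X_i=X[\nu,\xi_i,w_i]$ is adapted to the filtration generated by $\theta$ and $w_i$. Hence $X_i=H_i(\theta,w_i)$ almost surely for a Borel map $H_i$ into $\cC$, and for rational $t$, $X_i(t)$ is almost surely a Borel function of $\theta$ and $w_i|_{[0,t]}$. The stochastic integrand in \eqref{eq:frozen} is left continuous with right limits. So along some nonrandom sequence of partitions with mesh tending to zero, its left-point Riemann sums converge to the It\^o integral uniformly in $t$, almost surely. Written with this limit, \eqref{eq:frozen} is a Borel condition on $(\theta,w_i)$ that holds with probability one.

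Now $\theta$ is independent of $(w_1,\dots,w_N)$. By Fubini's theorem, for almost every value $\vartheta$ of $\theta$, the process $H_i(\vartheta,w_i)$ is adapted to $w_i$ and satisfies the same condition. Its Riemann sums converge in probability to its It\^o integral, so it solves \eqref{eq:frozen} with the nonrandom data determined by $\vartheta$. These $N$ processes are independent and have the stated laws. Their joint law is the conditional law of $(X_1,\dots,X_N)$ given $\theta=\vartheta$. \qed

\subsection{Proof of Lemma \ref{lem:avg}}

Put $P^n=P_x^{\nu,\varsigma_n}$. By \eqref{eq:growth} and the Burkholder and Gronwall inequalities, $\int|z(t)-z(s)|^4P^n(dz)\le C|t-s|^2$ with $C$ independent of $n$. So $(P^n)$ is tight on $\cC$. For $f\in C_c^2(\rr^d)$, the functions
$$
g_k(s,v)=b(v,\nu(s),k)\cdot\nabla f(v)+\tfrac12\operatorname{tr}\big(a(v,\nu(s),k)\nabla^2f(v)\big)
$$
are continuous with compact support in $[0,T]\times\rr^d$. By It\^o's formula,
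$$
M_n(t,z)=f(z(t))-\sum_k\int_0^t\one\{\varsigma_n(s)=k\}\,g_k(s,z(s))\,ds
$$
is a $P^n$-martingale, bounded uniformly in $n$. Define $M$ in the same way with $\pi_{\bar\varsigma(s)}(k)$ in place of the indicator.

If $z_n\to z$ in $\cC$, then $M_n(t,z_n)\to M(t,z)$. Indeed, $g_k(s,z_n(s))\to g_k(s,z(s))$ uniformly in $s$, the limit is a uniform limit of step functions, and \eqref{eq:avg} applies to step functions. Let $s<t$, and let $h$ be a bounded continuous function of $z|_{[0,s]}$. By the extended continuous mapping theorem, the identities $\int(M_n(t)-M_n(s))h\,dP^n=0$ give $\int(M(t)-M(s))h\,dP=0$ for every limit point $P$ of $(P^n)$.

Thus $P$ solves the martingale problem started at $x$ with drift $\bar b(\cdot,\nu(t),\bar\varsigma(t))$ and diffusion matrix $\bar a(\cdot,\nu(t),\bar\varsigma(t))$. Any solution of this problem is the law of a weak solution to the corresponding equation with coefficients $\bar b,\bar\sigma$ \cite[Section 5.4]{KS}. These coefficients are Lipschitz, so $P=\bar P_x^{\nu,\bar\varsigma}$. \qed

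\begin{thebibliography}{99}
\small

\bibitem{BC}
Bechtold, F. and Coppini, F. A law of large numbers for interacting diffusions via a mild formulation. arXiv:2005.05624 (2020).

\bibitem{Bogachev}
Bogachev, V.I. {\sl Measure Theory}, Vol. II. Springer, Berlin, 2007.

\bibitem{CarmonaDelarue}
Carmona, R. and Delarue, F. {\sl Probabilistic Theory of Mean Field Games with Applications II}. Springer, Cham, 2018.

\bibitem{CDFM}
Coghi, M., Deuschel, J.-D., Friz, P.K., and Maurelli, M. Pathwise McKean--Vlasov theory with additive noise. {\sl Ann. Appl. Probab.} {\bf30} (2020), 2355--2392. arXiv:1812.11773.

\bibitem{Dobrushin}
Dobrushin, R.L. Vlasov equations. {\sl Funct. Anal. Appl.} {\bf13} (1979), 115--123.

\bibitem{Dudley}
Dudley, R.M. Convergence of Baire measures. {\sl Studia Math.} {\bf27} (1966), 251--268.

\bibitem{HR}
Hern\'andez-Hern\'andez, D. and Ricalde-Guerrero, J.H. Conditional McKean--Vlasov differential equations with common Poissonian noise: propagation of chaos. arXiv:2308.11564 (2023).

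\bibitem{KS}
Karatzas, I. and Shreve, S.E. {\sl Brownian Motion and Stochastic Calculus}, 2nd Ed. Springer, New York, 1991.

\bibitem{Krylov}
Krylov, N.V. {\sl Controlled Diffusion Processes}. Springer, New York, 1980.

\bibitem{KurtzXiong}
Kurtz, T.G. and Xiong, J. Particle representations for a class of nonlinear SPDEs. {\sl Stochastic Process. Appl.} {\bf83} (1999), 103--126.

\bibitem{McKean}
McKean, H.P. A class of Markov processes associated with nonlinear parabolic equations. {\sl Proc. Nat. Acad. Sci. U.S.A.} {\bf56} (1966), 1907--1911.

\bibitem{Neunzert}
Neunzert, H. An introduction to the nonlinear Boltzmann--Vlasov equation. In {\sl Kinetic Theories and the Boltzmann Equation}, Lecture Notes in Math. {\bf1048}, Springer, Berlin, 1984, 60--110.

\bibitem{NYH}
Nguyen, S.L., Yin, G., and Hoang, T.A. On laws of large numbers for systems with mean-field interactions and Markovian switching. {\sl Stochastic Process. Appl.} {\bf130} (2020), 262--296. Theorem numbers refer to arXiv:1901.05631.

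\bibitem{Oelschlager}
Oelschl\"ager, K. A martingale approach to the law of large numbers for weakly interacting stochastic processes. {\sl Ann. Probab.} {\bf12} (1984), 458--479.

\bibitem{STW}
Shao, J., Tian, T., and Wang, S. Conditional McKean--Vlasov SDEs with jumps and Markovian regime-switching: wellposedness, propagation of chaos, averaging principle. arXiv:2301.08029 (2023).

\bibitem{ShaoWei}
Shao, J. and Wei, D. Propagation of chaos and conditional McKean--Vlasov SDEs with regime-switching. {\sl Front. Math. China} {\bf17} (2022), 731--746.

\bibitem{SV}
Stroock, D.W. and Varadhan, S.R.S. {\sl Multidimensional Diffusion Processes}. Springer, Berlin, 1979.

\bibitem{Sznitman}
Sznitman, A.-S. Topics in propagation of chaos. In {\sl \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. {\bf1464}, Springer, Berlin, 1991, 165--251.

\bibitem{Tanaka}
Tanaka, H. Limit theorems for certain diffusion processes with interaction. In {\sl Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, Amsterdam, 1984, 469--488.

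\bibitem{Wellner}
Wellner, J.A. A Glivenko--Cantelli theorem for empirical measures of independent but non-identically distributed random variables. {\sl Stochastic Process. Appl.} {\bf11} (1981), 309--312.

\bibitem{YinZhang}
Yin, G. and Zhang, Q. {\sl Continuous-Time Markov Chains and Applications: A Two-Time-Scale Approach}, 2nd Ed. Springer, New York, 2013.

\bibitem{YinZhu}
Yin, G. and Zhu, C. {\sl Hybrid Switching Diffusions: Properties and Applications}. Springer, New York, 2010.

\end{thebibliography}
\end{document}
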